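\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\D}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\lmu}{{\underline{\mu}}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Short proofs of maximum principles]{Short proofs of two maximum principles for time-fractional non-local Cauchy problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biswas and L\H{o}rinczi proved a strong maximum principle and an Aleksandrov-Bakelman-Pucci estimate for Cauchy problems with a Caputo derivative in time and a Bernstein function of the Laplacian in space. We give short proofs of both under the original hypotheses. The estimate comes from Jensen's inequality for a space-time L\'evy process, with a constant independent of the time horizon. Strict positivity comes from symmetry and connectedness, without using positivity of any heat kernel.
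\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Fractional time-derivatives describe diffusing particles that are trapped for long periods, and non-local operators in space allow them to make long jumps as well; see \cite{MS}. For $\alpha\in(0,1)$ the Caputo derivative is
$$
\partial_t^\alpha f(t)=\int_0^t\omega(t-s)f'(s)\,\D s,\qquad \omega(t)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)}.
$$
Given a bounded domain $\cD\subset\Rd$, a Bernstein function $\Psi$ and a potential $V\geq0$, we consider the problem
\begin{equation}\label{cauchy}
\left\{\begin{aligned}
\partial_t^\alpha\varphi+\Psi(-\Delta)\varphi+V\varphi&=F &&\text{in } Q_T=(0,T)\times\cD,\\
\varphi&=0 &&\text{in } (0,T)\times\cD^c,\\
\varphi(0,\cdot)&=\varphi_0 &&\text{in }\cD.
\end{aligned}\right.
\end{equation}

For second order operators in space, maximum principles go back to Luchko \cite{L09}, and strong versions to Zacher \cite{Z13} and to Liu, Rundell and Yamamoto \cite{LRY}. The non-local problem \eqref{cauchy} was treated by Biswas and L\H{o}rinczi \cite{BL}. Their main results are a strong maximum principle \cite[Th.~3.3]{BL} and the Aleksandrov-Bakelman-Pucci (ABP) estimate \cite[Th.~3.5]{BL}
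$$
\varphi^+\leq\norm{\varphi_0^+}_{L^\infty(\cD)}+C\norm{F^+}_{L^p(Q_T)},\qquad p>\frac{d}{2\lmu}+\frac1\alpha,
$$
where $\lmu$ is a lower scaling exponent of $\Psi$. Their proofs use the density of the inverse stable subordinator, a tail bound for stable densities, the support theorem, and a Brownian bridge analysis of the killed heat kernel from \cite[Lem.~3.1]{BL17a}.

The shortest other route we know is subordination through the Wright function. Its moments yield $L^p$--$L^\infty$ bounds for the solution operators at each fixed time, which are then integrated in time; see Gal and Warma \cite{GW}. Tian and Liu \cite{TL} recently used the same function to prove strict positivity for second order operators, taking strict positivity of the Dirichlet heat kernel as an input.

Our aim is to prove both theorems of \cite{BL} without these tools. For the ABP estimate we do not separate time from space. The operator $-\partial_t^\alpha-\Psi(-\Delta)$ corresponds to one L\'evy process in $\RR^{1+d}$, whose density at small times $l$ is $O(l^{-1/\alpha-d/(2\lmu)})$. The condition on $p$ says exactly that the $p$-th root of this bound is integrable at $l=0$. For the strong maximum principle we observe that the process cannot pass from the zero set of $\varphi(t,\cdot)$ to its complement. By symmetry it cannot pass the other way either, and connectedness forces the zero set to be empty.

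The ingredients are known, and our contribution is the way they are combined. The space-time form of the solution appears in \cite{HKT,To,CKKW} and is equivalent to \cite[Th.~3.2]{BL}. Jensen's inequality is used in \cite{BL} in the space variable alone. Our continuity argument is Chung's \cite{Ch}, and the use of connectedness adapts the standard proof that symmetric strong Feller semigroups are irreducible. We include proofs of all these steps.

Section 2 fixes the setting. In Section 3 we derive the representation (Theorem \ref{rep}), and then prove the strong maximum principle (Theorem \ref{smp}) and the ABP estimate (Theorem \ref{abp}).

\section{\textbf{Bernstein functions and killed subordinate Brownian motions}}

The standing hypotheses are those of \cite{BL}. The set $\cD$ is bounded, open and connected, $0\leq V\in C(\bar\cD)$, and $\Psi$ is a Bernstein function with $\Psi(0+)=0$ that satisfies the Hartman-Wintner condition $\Psi(\abs y^2)/\log\abs y\to\infty$ as $\abs y\to\infty$. Functions on $\cD$ or $Q_T$ are extended by zero, and $\langle f,g\rangle=\int_\cD fg\,\D x$.

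Let $(X_l)_{l\geq0}$ be the subordinate Brownian motion associated with $\Psi$, that is, the symmetric L\'evy process with $\ex^0[e^{iy\cdot X_l}]=e^{-l\Psi(\abs y^2)}$. Let $(\xi_l)_{l\geq0}$ be an independent subordinator with $\ex[e^{-s\xi_l}]=e^{-ls^\alpha}$; see \cite{SSV} for both processes. The characteristic function of $\xi_l$ has modulus $\exp(-l\abs y^\alpha\cos\frac{\pi\alpha}2)$. By Fourier inversion, for $l>0$ the variables $\xi_l$ and $X_l-X_0$ have densities $g_l$ and $q_l$ with
\begin{equation}\label{dens}
\norm{g_l}_\infty\leq c_\alpha\, l^{-1/\alpha},\qquad
\norm{q_l}_\infty\leq\frac1{(2\pi)^d}\int_\Rd e^{-l\Psi(\abs y^2)}\,\D y<\infty.
\end{equation}
Since $\Psi>0$ on $(0,\infty)$, dominated convergence gives $\norm{q_l}_\infty\to0$ as $l\to\infty$.

With $\tau=\inf\{l>0: X_l\notin\cD\}$, the killed Feynman-Kac semigroup is
$$
T_lf(x)=\ex^x\Big[e^{-\int_0^lV(X_r)\,\D r}f(X_l)\Ind_{\{\tau>l\}}\Big],\qquad x\in\Rd.
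$$
The Markov property gives $T_{l+r}=T_lT_r$ pointwise. As for every symmetric Hunt process killed in this way, $(T_l)$ is a strongly continuous semigroup of self-adjoint contractions on $L^2(\cD)$ \cite[Sects.~4.4 and 6.1]{FOT}. The operator $\Psi(-\Delta)+V$ in \eqref{cauchy} is minus its generator.

For $f\geq0$ we have $0\leq T_lf\leq q_l*f$. Hence $T_l$ is a contraction on $L^1(\cD)$, and for $l>0$ it has a bounded kernel. In particular it is compact on $L^2(\cD)$, which therefore has an orthonormal basis of bounded functions $\psi_n$ with $T_l\psi_n=e^{-\lambda_nl}\psi_n$ and $\lambda_n\geq0$. By density of $L^2(\cD)$ in $L^1(\cD)$,
\begin{equation}\label{eig}
\langle T_lf,\psi_n\rangle=e^{-\lambda_nl}\langle f,\psi_n\rangle,\qquad f\in L^1(\cD).
\end{equation}
The coefficients $\langle f,\psi_n\rangle$ determine $f\in L^1(\cD)$. Indeed, if they all vanish, then so does $T_lf\in L^2(\cD)$, and $T_lf\to f$ in $L^1(\cD)$ as $l\downarrow0$, again by density.

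\section{\textbf{Maximum principles}}

\subsection{Weak solution and space-time representation}

Write $E_{\alpha,\beta}(z)=\sum_{j\geq0}z^j/\Gamma(\alpha j+\beta)$ and $k_\lambda(t)=t^{\alpha-1}E_{\alpha,\alpha}(-\lambda t^\alpha)$. Let $T<\infty$, $\varphi_0\in L^2(\cD)$ and $F\in L^1(Q_T)$. Both theorems of \cite{BL} assume that the weak solution $\varphi$ is given by the eigenfunction expansion of \cite[Th.~3.1]{BL}, that is,
\begin{equation}\label{sol}
\langle\varphi(t,\cdot),\psi_n\rangle=E_{\alpha,1}(-\lambda_nt^\alpha)\langle\varphi_0,\psi_n\rangle+\int_0^tk_{\lambda_n}(t-s)\langle F(s,\cdot),\psi_n\rangle\,\D s,\qquad n\geq1.
\end{equation}
This is all that we assume about $\varphi$. It is required for almost every $t\in(0,T)$, and for every $t>0$ when $F=0$.

Put
$$
h_t(l)=\int_0^t\omega(t-s)g_l(s)\,\D s,\qquad t,l>0,
$$
and let $(P_l)_{l\geq0}$ be the killed semigroup of the space-time process $(t-\xi_l,X_l)$:
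$$
P_lf(t,x)=\ex^x\Big[e^{-\int_0^lV(X_r)\,\D r}f(t-\xi_l,X_l)\Ind_{\{\tau>l\}}\Big]=\int_\RR g_l(t-s)\,T_l[f(s,\cdot)](x)\,\D s.
$$

\begin{theorem}[\textbf{Space-time representation}]\label{rep}
For every $t>0$, the function $h_t$ is a strictly positive probability density on $(0,\infty)$. Moreover,
\begin{equation}\label{repf}
\varphi(t,\cdot)=\int_0^\infty h_t(l)\,T_l\varphi_0\,\D l+\int_0^\infty P_lF(t,\cdot)\,\D l\quad\text{a.e. in }\cD,
\end{equation}
for almost every $t\in(0,T)$, and for every $t>0$ when $F=0$.
\end{theorem}

\begin{proof}
Let $\lambda\geq0$. Then
\begin{equation}\label{k}
\int_0^\infty e^{-\lambda l}g_l(t)\,\D l=k_\lambda(t)\quad\text{for a.e. }t>0,
\end{equation}
because both sides have Laplace transform $(s^\alpha+\lambda)^{-1}$ for $s^\alpha>\lambda$: use Tonelli's theorem on the left and termwise integration on the right. By the Beta integral, convolution with $\omega$ maps $t^{\alpha j+\alpha-1}/\Gamma(\alpha j+\alpha)$ to $t^{\alpha j}/\Gamma(\alpha j+1)$. Convolving \eqref{k} with $\omega$ therefore gives
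\begin{equation}\label{h}
\int_0^\infty e^{-\lambda l}h_t(l)\,\D l=E_{\alpha,1}(-\lambda t^\alpha)\quad\text{for every }t>0.
\end{equation}
Taking $\lambda=0$ shows that $h_t$ is a probability density. If $h_t(l)=0$, then $\xi_l\geq t$ almost surely, so $e^{-ls^\alpha}\leq e^{-st}$ for all $s>0$. This is false for large $s$.

The two integrals in \eqref{repf} converge absolutely in $L^1(\cD)$. They are bounded there by $\norm{\varphi_0}_{L^1(\cD)}$ and by $\int_0^tk_0(t-s)\norm{F(s,\cdot)}_{L^1(\cD)}\,\D s$, and the latter is finite for almost every $t$. By \eqref{eig}, \eqref{k} and \eqref{h}, their sum has the coefficients \eqref{sol}.
\end{proof}

\begin{remark}
The function $h_t$ is the density of the inverse subordinator, see \cite{MSc} and \cite[Lem.~2.1]{C17}, but we do not need this interpretation.
\end{remark}

\subsection{Strong maximum principle and an Aleksandrov-Bakelman-Pucci estimate}

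The boundary of $\cD$ is called regular if $\Prob^z(\tau=0)=1$ for every $z\in\partial\cD$.

\begin{theorem}[\textbf{Strong maximum principle}]\label{smp}
Let $\partial\cD$ be regular and $F=0$, and let $0\leq\varphi_0\in L^\infty(\cD)$ be non-zero. Then for every $t>0$ the function $\varphi(t,\cdot)$ has a version that is continuous on $\bar\cD$, zero on $\partial\cD$, and strictly positive at every point of $\cD$.
\end{theorem}

\begin{proof}
\emph{Step 1}: Following \cite{Ch}, we show that for Borel $0\leq f\leq1$ and $l>0$ the function $T_lf$ is continuous on $\bar\cD$ and zero on $\partial\cD$. For $0<\varepsilon<l$ let
$$
w_\varepsilon(x)=\ex^x[T_{l-\varepsilon}f(X_\varepsilon)]=(q_\varepsilon*T_{l-\varepsilon}f)(x).
$$
This is a convolution of an integrable and a bounded function, so it is continuous on $\Rd$. Since $T_l=T_\varepsilon T_{l-\varepsilon}$,
$$
0\leq w_\varepsilon(x)-T_lf(x)\leq\varepsilon\norm V_\infty+\Prob^x(\tau\leq\varepsilon).
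$$
For $x\in\cD$ the last probability is at most $\Prob^0(\sup_{r\leq2\varepsilon}\abs{X_r}\geq\operatorname{dist}(x,\cD^c))$. By right-continuity of paths, it tends to $0$ locally uniformly in $\cD$ as $\varepsilon\downarrow0$. Thus $T_lf$ is continuous in $\cD$. At $z\in\partial\cD$ we have $T_lf(z)=0$ by regularity, and
$$
\limsup_{x\to z}T_lf(x)\leq w_\varepsilon(z)\leq\Prob^z\big(X_r\in\cD\text{ for all }r\in(\varepsilon,l]\big).
$$
As $\varepsilon\downarrow0$, the right side decreases to a limit not exceeding $\Prob^z(\tau\geq l)=0$.

\medskip
\noindent\emph{Step 2}: Fix $t>0$. By Theorem \ref{rep}, a version of $\varphi(t,\cdot)$ is
$$
u(x)=\int_0^\infty h_t(l)\,T_l\varphi_0(x)\,\D l\geq0.
$$
By Step 1 and dominated convergence, $u$ is continuous on $\bar\cD$ and zero on $\partial\cD$. It is not identically zero, since the factors $E_{\alpha,1}(-\lambda_nt^\alpha)$ in \eqref{sol} are positive by \eqref{h}. So $U=\{x\in\cD:u(x)>0\}$ is open and non-empty. Put $Z=\cD\setminus U$ and let $r>0$.

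If $x\in Z$, then $T_l\varphi_0(x)=0$ for almost every $l$, because $h_t>0$. Hence
$$
T_ru(x)=\int_0^\infty h_t(l)\,T_{r+l}\varphi_0(x)\,\D l=0.
$$
As $u>0$ on $U$, this shows that $T_r\Ind_U=0$ on $Z$. By symmetry,
$$
\langle T_r\Ind_Z,\Ind_U\rangle=\langle\Ind_Z,T_r\Ind_U\rangle=0,
$$
so the non-negative continuous function $T_r\Ind_Z$ vanishes on $\bar U$. A point $x\in Z\cap\bar U$ would therefore satisfy $T_r\Ind_\cD(x)=0$ for all $r>0$. This is impossible, since $T_r\Ind_\cD(x)\to1$ as $r\downarrow0$. Thus $U$ is also closed in $\cD$, and $U=\cD$ by connectedness.
\end{proof}

The ABP estimate needs no boundary regularity, but it uses the weak lower scaling condition of \cite{BL}.

\begin{assumption}\label{wlsc}
There are $\lmu>0$, $\underline c\in(0,1]$ and $\underline\theta\geq0$ such that $\Psi(\gamma v)\geq\underline c\,\gamma^{\lmu}\Psi(v)$ whenever $v>\underline\theta$ and $\gamma\geq1$.
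\end{assumption}

\begin{theorem}[\textbf{ABP estimate}]\label{abp}
Let Assumption \ref{wlsc} hold, and let $\varphi_0^+\in L^\infty(\cD)$ and $F\in L^p(Q_T)$ with $p>\frac d{2\lmu}+\frac1\alpha$. Then
$$
\varphi^+\leq\norm{\varphi_0^+}_{L^\infty(\cD)}+C\norm{F^+}_{L^p(Q_T)}\quad\text{a.e. in }Q_T,
$$
where $C$ depends only on $\alpha$, $p$, $d$, $\Psi$ and the volume $\abs\cD$.
\end{theorem}

\begin{proof}
The first term in \eqref{repf} is at most $\norm{\varphi_0^+}_{L^\infty(\cD)}$, since $h_t$ is a probability density. It remains to bound $\int_0^\infty P_lF^+\,\D l$.

The density of $(t-\xi_l,X_l)$ is bounded by $m(l)=\norm{g_l}_\infty\norm{q_l}_\infty$. Jensen's inequality gives, at every $(t,x)$,
$$
P_lF^+(t,x)\leq\ex^x\big[F^+(t-\xi_l,X_l)^p\big]^{1/p}\leq m(l)^{1/p}\norm{F^+}_{L^p(Q_T)}.
$$
(For $p=\infty$ the outer inequality is trivial.) Choose $L$ with $\abs\cD\,\norm{q_L}_\infty\leq\frac12$. Then $P_L1(t,x)\leq\Prob^x(X_L\in\cD)\leq\frac12$, so $\sup P_{jL+l}F^+\leq2^{-j}\sup P_lF^+$ for all integers $j\geq0$. Summing over $j$, we get
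\begin{equation}\label{const}
\int_0^\infty P_lF^+\,\D l\leq C\norm{F^+}_{L^p(Q_T)},\qquad C=2\int_0^Lm(l)^{1/p}\,\D l.
\end{equation}

To see that $C$ is finite, apply Assumption \ref{wlsc} at $v=\underline\theta+1$. This gives $a,b>0$ such that $\Psi(\abs y^2)\geq a\abs y^{2\lmu}-b$ for all $y\in\Rd$. By \eqref{dens},
$$
m(l)\leq c\,e^{bl}\,l^{-\frac1\alpha-\frac d{2\lmu}}
$$
with a constant $c$. Hence $m^{1/p}$ is integrable on $(0,L)$ when $p>\frac1\alpha+\frac d{2\lmu}$.
\end{proof}

\begin{remark}
The constant in \eqref{const} is explicit and independent of $T$ and $V$, whereas the proof in \cite{BL}, as written, gives a constant that grows with $T$. The scaling condition enters only in the last paragraph, so the estimate holds for every $\Psi$ as in Section 2 and every $p\geq1$ for which $\int_0^1m(l)^{1/p}\,\D l<\infty$.
\end{remark}

\end{document}
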